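\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\epsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\uD}{\underline{D}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Sharp relaxation time for the $Q$-curvature flow]{Universal estimates and the sharp relaxation time for the Gursky--Malchiodi $Q$-curvature flow}
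\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong, Lee and Wei proved that the non-local $Q$-curvature flow of Gursky and Malchiodi converges on a non-spherical manifold if the initial metric has nonnegative scalar curvature and semi-positive $Q$-curvature.

We show that in dimensions $5\le n\le 24$ the flow obeys uniform estimates on the whole conformal class, with no condition on the curvature or the energy of the initial metric. If the ratio of the maximum to the minimum of the conformal factor is initially $L$, then it never exceeds $CL^2$. After a time $C\cT(L)$, which is at most quadratic in $L$, this ratio, the energy and the remaining length of the trajectory are at most $C$. The constant $C$ depends only on the background manifold. The function $\cT$ is determined by the vanishing order of the Weyl tensor and is optimal on every such manifold. The range of dimensions is optimal as well.

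The proof combines moving spheres for eternal solutions with a monotonicity formula for the scale of a single bubble.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Two kinds of global results are known for the Yamabe problem. The first is the convergence of the Yamabe flow, proved by Ye \cite{Ye} in the locally conformally flat case and by Brendle \cite{B05,B07} in general; the asymptotic rate of an individual solution was studied by Carlotto, Chodosh and Rubinstein \cite{CCR}. The second is the compactness of the set of solutions. It holds for $n\le24$ by Khuri, Marques and Schoen \cite{KMS}, and fails for $n\ge25$ by Brendle and Marques \cite{B08,BM}. The general results of both kinds use the positive mass theorem. For the fourth-order $Q$-curvature, we prove estimates that contain a statement of each kind.

Let $(M,g_0)$ be a closed connected manifold of dimension $n\ge5$, let $P$ be its Paneitz operator, and put $p=\frac{n+4}{n-4}$. The metric $u^{\frac4{n-4}}g_0$ has $Q$-curvature $\frac2{n-4}u^{-p}Pu$. Gursky and Malchiodi \cite{GM} showed that $P$ and its Green's function are positive if
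\begin{equation}\label{eq:pos}
R_g\ge0,\qquad Q_g\ge0,\qquad Q_g\not\equiv0
\end{equation}
for some $g\in[g_0]$. By Gursky--Hang--Lin \cite{GHL} and M.~Li \cite{Li26}, such a metric exists exactly when the Yamabe invariant and $P$ are both positive. Writing $\|u\|^2=\int_MuPu$, one can then consider the flow of \cite{GM},
\begin{equation}\label{eq:flow}
u_t=-u+\mu\,P^{-1}(u^p),\qquad \mu=\frac{\|u\|^2}{\int_Mu^{p+1}},\qquad u(0)=u_0>0 .
\end{equation}
It decreases the Paneitz--Sobolev quotient $\cF[u]=\|u\|^2/\|u\|_{L^{p+1}}^2$.

Sequential convergence for suitable data of small energy was obtained in \cite{GM}. Gong, Lee and Wei \cite[Theorem 1.1]{GLW} proved that the flow converges whenever the initial metric satisfies \eqref{eq:pos} and $M$ is not conformally the sphere. They follow one solution at a time, and give no bound for how far it may concentrate or for how long. For stationary solutions, compactness was proved by Y.Y.~Li and Xiong \cite{LX} for $n\le9$ and by Gong, Kim and Wei \cite{GKW} for $n\le24$; see \cite{GKW2} for higher orders. Wei and Zhao \cite{WZ} showed that it fails for $n\ge25$. Related integral flows were studied by Xiong \cite{Xi}.

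We measure concentration by the Harnack ratio
\[
\Theta[u]=\frac{\max_Mu}{\min_Mu}.
\]
Let $W$ be the Weyl tensor. Let $\omega$ be the least integer such that $\sum_{j\le\omega}|\nabla^jW|>0$ everywhere on $M$, and let $\omega=\infty$ if there is none. For $L\ge1$ set
\[
\cT(L)=\begin{cases}
L^{\frac{4(\omega+2)}{n-4}}&\text{if }2\omega+8<n,\\
L^2/\log(2L)&\text{if }2\omega+8=n,\\
L^2&\text{if }2\omega+8>n.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $5\le n\le24$. Assume that $(M,g_0)$ is not conformally equivalent to $S^n$ and that some metric in $[g_0]$ satisfies \eqref{eq:pos}. There are constants $C$ and $\vartheta\in(0,\frac12]$, depending only on $(M,g_0)$, with the following property. For every smooth $u_0>0$, the flow \eqref{eq:flow} exists for all time and converges smoothly to a metric of constant $Q$-curvature. Moreover, with $L=\Theta[u_0]$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
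\item $\Theta[u(t)]\le CL^2$ for all $t\ge0$;
\item $\Theta[u(t)]\le C$ and $\cF[u(t)]\le C$ for all $t\ge C\cT(L)$;
\item $\displaystyle\int_{C\cT(L)}^\infty\big(\|u_t\|/\|u\|\big)^{1-\vartheta}\,dt\le C$.
\end{enumerate}
The same holds for $n\ge25$ if $M$ is locally conformally flat or if $\omega\le1$.
\end{theorem}

The estimates involve no derivative of $u_0$, and in particular they do not involve its energy. By (c), the relative speed $\|u_t\|/\|u\|$ exceeds $\eta$ for a total time of at most $C\cT(L)+C\eta^{\vartheta-1}$. Applied to stationary solutions, (b) gives the compactness theorem of \cite{GKW} for these conformal classes. Since the Weyl tensor of a generic metric has no zeros, the theorem covers generic conformal classes satisfying \eqref{eq:pos} in every dimension.

The time, the exponent and the dimension are all optimal.

\begin{theorem}\label{thm:sharp}
Let $(M,g_0)$ be any manifold covered by Theorem \ref{thm:main}.
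\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is $c>0$ such that, for every large $L$, some solution satisfies $\Theta[u_0]\le L$ and $\Theta[u(t)]\ge cL$ for $0\le t\le c\cT(L)$.
\item The exponent $2$ in Theorem \ref{thm:main}(a) cannot be lowered.
\end{enumerate}
Furthermore, for every $n\ge25$ there is a non-spherical conformal class satisfying \eqref{eq:pos} in which Theorem \ref{thm:main}(b) fails for every choice of the function $\cT$.
\end{theorem}

The last assertion is a direct consequence of \cite{WZ}. We do not know whether Theorem \ref{thm:main}(a) holds on all manifolds of dimension $n\ge25$ satisfying \eqref{eq:pos}. On those not covered above, we add nothing to the convergence theorem of \cite{GLW}.

\subsection{Novelties of the method}
The proofs in \cite{B05,B07,GLW} decompose the solution into a weak limit and finitely many bubbles. Uniformly in the initial data, the number of bubbles is unbounded. We follow only one bubble and do not describe the rest of the solution.

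After a change of time the flow becomes $v_t=-v+P^{-1}(v^p)$. Write $v=V+w$, where $V$ is a corrected bubble of scale $\ep$. The remainder $w$ may contain any number of other bubbles. By convexity, however,
\[
N=v^p-V^p-pV^{p-1}w\ge0 ,
\]
and $\ep\partial_\ep V$ is positive away from the core of $V$. So the rest of the solution pushes $\ep$ upwards with a force comparable to $\int VN$. The same integral controls $w$ in a weighted $L^1$ norm. This closes the estimate and gives a monotonicity formula for $\log\ep$ (Proposition \ref{prop:mono}). In an elliptic setting, a one-sided test against the dilation mode also replaces the Pohozaev identity in \cite{FN}.

We must then show that the most concentrated bubble cannot have been created by the flow. We use moving spheres in the integral form of Y.Y.~Li \cite{YYLi}, applied to eternal solutions of possibly infinite energy. Reflection methods for conformal flows go back to Ye \cite{Ye}.

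The bubbles come from a reduction in a weighted $L^\infty$ norm, as in \cite{WZ}. The dimension enters only through the sign of a quadratic form (Proposition \ref{prop:form}). This is the counterpart of the positivity of the Pohozaev forms in \cite{KMS,GKW}, and we claim no novelty for it. We include a proof that can be checked by hand. It starts from the splitting of the second variation found in \cite{GLW} and ends with two inequalities in one variable. A reduction of the same kind appears in \cite[Appendix A]{Sk} for the $\sigma_k$-Yamabe problem.

\subsection{Organization of this paper}
Section 2 contains elementary bounds and the study of blow-up profiles. Section 3 treats the quadratic form, and Section 4 constructs the bubbles. The monotonicity formula is proved in Section 5 and used in Section 6 to bound the maximum of a solution. The two theorems are proved in Sections 7 and 8.

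\subsection{Notations}
\begin{itemize}[leftmargin=*]
\item[-] $a=\frac{n-4}2$, so that $(p-1)a=4$ and $(p+1)a=n$. Also $\jx=(1+|x|^2)^{1/2}$.
\item[-] Positive constants $c,C$ depend only on $(M,g_0)$ and on parameters fixed in the statement at hand. $A\asymp B$ means $cB\le A\le CB$.
\item[-] $G$ denotes both $P^{-1}$ and its kernel. We have $G(x,y)\asymp d(x,y)^{4-n}$ and $|\nabla G|\le Cd(x,y)^{3-n}$.
\item[-] $I$ is the inverse of $\Delta^2$ on $\R^n$, with kernel $\gamma_n|x-y|^{4-n}$.
\item[-] $U_{\xi,\ep}=c_n\big(\frac{\ep}{\ep^2+|x-\xi|^2}\big)^a$ and $U=U_{0,1}$, normalized by $U=I(U^p)$. These are the only positive continuous solutions of this equation \cite{CLO,YYLi}.
\item[-] $J(v)=\frac12\|v\|^2-\frac1{p+1}\int_M|v|^{p+1}$.
\end{itemize}

\section{Preliminaries}

From now on $(M,g_0)$ is as in Theorem \ref{thm:main}. The H\"older and Hardy--Littlewood--Sobolev inequalities give
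\begin{equation}\label{eq:HLS}
\|G(|f|^{p-1}u)\|_{L^r}\le C_r\|f\|_{L^{p+1}}^{p-1}\|u\|_{L^r},\qquad \tfrac n{n-4}<r<\infty .
\end{equation}

\subsection{Elementary estimates}

\begin{lemma}\label{lem:exist}
For every smooth $u_0>0$, the flow has a smooth positive solution on $[0,\infty)$. The norm $\|u\|$ is constant, $\mu$ decreases to a positive limit, and
\begin{equation}\label{eq:diss}
\frac d{dt}\log\cF[u]=-2\frac{\|u_t\|^2}{\|u\|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The flow is an ordinary differential equation in the positive cone of each $C^k(M)$, and
\begin{equation}\label{eq:duh}
u(t)=e^{-t}u_0+\int_0^te^{s-t}\mu\,G(u^p)\,ds\ge e^{-t}u_0 .
\end{equation}
As in \cite{GM}, testing $P(u_t+u)=\mu u^p$ with $u$ and $u_t$ gives the conservation of $\|u\|$ and \eqref{eq:diss}. By the Sobolev inequality, $\mu$ and $\|u\|_{L^{p+1}}$ stay between positive constants depending on $u_0$. By \eqref{eq:HLS}, each $L^r$ norm with $r<\infty$ grows at most exponentially. Then \eqref{eq:duh} bounds every $C^k$ norm on finite intervals.
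\end{proof}

We remove the factor $\mu$ by a change of time. Put
\[
m(t)=(p-1)\int_0^\infty e^{-(p-1)s}\mu(t+s)\,ds,\qquad \sigma(t)=t+\frac1{p-1}\log\frac{m(0)}{m(t)} .
\]

\begin{lemma}\label{lem:time}
We have $\sigma'\ge1$. The function defined by $v(\sigma(t))=m(t)^{\frac1{p-1}}u(t)$ is a positive solution of
\begin{equation}\label{eq:v}
v_t=-v+G(v^p)\qquad\text{on }M\times[0,\infty),
\end{equation}
and $\|v\|_{L^{p+1}}\ge c$ at all times.
\end{lemma}

\begin{proof}
We have $0<\lim\mu\le m\le\mu$ and $m'=(p-1)(m-\mu)$. Hence $\sigma'=\mu/m\ge1$, and \eqref{eq:v} follows by differentiation. If $\|v\|_{L^{p+1}}$ were ever below a small constant, \eqref{eq:HLS} would force it to tend to zero. This is impossible, since $m$ and $\|u\|_{L^{p+1}}$ have positive limits.
\end{proof}

By a \emph{global solution} we mean any smooth positive solution of \eqref{eq:v}. We write $\sM(t)=\max_Mv(t)$.

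\begin{lemma}\label{lem:morrey}
There is $C_0$ such that every global solution satisfies, for all times and all balls $B_r$,
\begin{gather}
G(v(t)^p)\le C_0v(t+1),\qquad\int_{B_r}v^p\le C_0r^a,\label{eq:morrey}\\
G(v^p)\le C_0\sM,\qquad|\nabla G(v^p)|\le C_0\sM^{1+\frac1a},\qquad \Big|\log\frac{\sM(t)}{\sM(s)}\Big|\le C_0|t-s| .\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from Duhamel's formula on $[t,t+1]$, where $v\ge e^{-1}v(t)$. For the second we use Kaplan's argument \cite{Ka}. Let $r\le\operatorname{diam}M$. The mean $y$ of $v$ over $B_r$ satisfies $y'\ge-y+cr^4y^p$. It does not blow up, so $y\le Cr^{-a}$. Averaging the first inequality over $B_r$ gives $r^{4-n}\int_{B_r}v^p\le Cr^{-a}$.

Summing over dyadic annuli, we obtain $G(v^p)\le C\sM^pr^4+Cr^{-a}$ and $|\nabla G(v^p)|\le C\sM^pr^3+Cr^{-a-1}$. The choice $r=\sM^{-1/a}$ gives \eqref{eq:lip}.
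\end{proof}

\subsection{Blow-up profile}
For $K>0$, let $\cE_K$ be the set of continuous $v\ge0$ on $\R^n\times\R$ such that
\[
v\le Ke^{C_0\max(t,0)},\qquad\int_{B_r}v^p\le C_0r^a,\qquad v(t)=\int_{-\infty}^te^{s-t}I(v(s)^p)\,ds
\]
for all times and balls. The second condition makes the tails of $I(v^p)$ uniformly small, and it gives the analogue of \eqref{eq:lip}. So the elements of $\cE_K$ are uniformly Lipschitz on each set $\{t\le T\}$, and $\cE_K$ is compact under locally uniform convergence.

\begin{lemma}\label{lem:limit}
Let $v_k$ be global solutions, $x_k\in M$, $\rho_k\to0$ and $t_k\to\infty$. Suppose that $\sM_k\le K\rho_k^{-a}$ on $[0,t_k]$. Then a subsequence of
\begin{equation}\label{eq:resc}
\rho_k^av_k(\exp_{x_k}(\rho_kx),t_k+t)
\end{equation}
converges locally uniformly to an element of $\cE_K$.
\end{lemma}

\begin{proof}
Use Duhamel's formula from time $0$. After rescaling, the initial term is at most $Ke^{-t_k-t}$. The integral term is locally uniformly Lipschitz by \eqref{eq:lip}. By \eqref{eq:morrey}, the points at distance more than $R\rho_k$ contribute $O(R^{-a})$ to it. We can therefore pass to the limit.
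\end{proof}

For a ball $B=B_\lambda(x)$ consider the Kelvin transform
\[
v^B(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{2a}v\Big(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Big).
\]
We call $B$ \emph{good at time $t$} if $v^B\ge v$ in $B\setminus\{x\}$ at that time, and \emph{good} if this holds at all times. For the stationary solution $U_{\xi,\ep}$, the ball is good if and only if $\lambda^2\le\ep^2+|x-\xi|^2$. Equality holds exactly when $U_{\xi,\ep}^B=U_{\xi,\ep}$.

As in \cite{YYLi}, for $y\in B$ we have
\begin{equation}\label{eq:kelvin}
(v^B-v)(y,t)=\int_{-\infty}^te^{s-t}\int_Bk_B(y,y')\big((v^B)^p-v^p\big)(y',s)\,dy'\,ds,
\end{equation}
where
\[
\frac{k_B(y,y')}{\gamma_n}=|y-y'|^{-2a}-\Big(|y-y'|^2+\frac{(\lambda^2-|y-x|^2)(\lambda^2-|y'-x|^2)}{\lambda^2}\Big)^{-a}.
\]
This formula shows that $0<k_B\le C\operatorname{dist}(y,\partial B)|y-y'|^{3-n}$. It also shows that $k_B\ge c\operatorname{dist}(y,\partial B)$ when $y'$ stays in a compact subset of $B$.

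\begin{lemma}\label{lem:spheres}
Let $v\in\cE_K$ and $B=B_\lambda(x)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $B$ is good at some time, it is good at all later times.
\item There is $c_0(n)>0$ such that $B$ is good whenever $\lambda^av\le c_0$ on $B\times(-\infty,T]$ for some $T$.
\item Let $v_j\to v$ in $\cE_K$ and $\lambda_j\downarrow\lambda$. Suppose that $B$ is good for every $v_j$ and that $v^B(t_0)\not\equiv v(t_0)$. Then, for large $j$, the ball $B_j=B_{\lambda_j}(x)$ is good for $v_j$ at time $t_0+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(t)=\sup_B(v-v^B)_+$, which is at most $\sup_Bv$. By \eqref{eq:kelvin} and convexity,
\[
\beta(t)\le e^{t_1-t}\beta(t_1)+C\int_{t_1}^te^{s-t}\big(\lambda^a\sup_Bv(s)\big)^{p-1}\beta(s)\,ds .
\]
Gronwall's inequality gives (a). For (b), let $t_1\to-\infty$ to get $\sup_{t\le T}\beta\le\frac12\sup_{t\le T}\beta$, and then apply (a).

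For (c), take $x=0$ and $\varsigma=\lambda^2/\lambda_j^2$. For $y\in B_j$ and $t\le t_0+1$, the Lipschitz bound gives
\[
v_j^{B_j}(y)=\varsigma^av_j^B(\varsigma y)\ge\varsigma^av_j(\varsigma y)\ge v_j(y)-o(1)
\]
uniformly. Also $v_j^{B_j}-v_j\ge c>0$ on a fixed open set with compact closure in $B\times(t_0-1,t_0+1)$. By \eqref{eq:kelvin} and the two bounds on the kernel, $v_j^{B_j}-v_j\ge(c-o(1))(\lambda_j-|y|)$ at time $t_0+1$.
\end{proof}

For $v\in\cE_K\setminus\{0\}$, let $\lambda(v)$ be the supremum of the $\lambda$ such that every ball of radius at most $\lambda$ is good. By (b), $\lambda(v)\ge(c_0/K)^{1/a}$. It is finite. Otherwise, letting balls tend to half-spaces, we would find that $v$ is constant in space, and the bound on $\int_{B_r}v^p$ would give $v=0$. By continuity, the balls of radius $\lambda(v)$ are good. Note that $\lambda(U_{\xi,\ep})=\ep$.

\begin{proposition}\label{prop:profile}
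Let $v\in\cE_K\setminus\{0\}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The closure of $\{v(\cdot+x,\cdot+t):x\in\R^n,\ t\le0\}$ contains a stationary bubble $U_{0,\ep}$ with $\ep\le\lambda(v)$.
\item Suppose that $\tau_j\to+\infty$ and that $v(\tau_j)\to U_{\xi,\ep}$ almost everywhere, boundedly on $B_\ep(\xi)$. If $\ep\le\lambda(v)$, then $v\equiv U_{\xi,\ep}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $v\equiv v^B$ for a ball $B$ of radius $\lambda$. Then $\sup_{\R^n}v/U$ is comparable to $\sup_Bv$ at each time. Hence
\[
J^*(v)=\int_{\R^n}\Big(\frac p{p+1}v^{p+1}-\frac12v^pI(v^p)\Big)
\]
is finite, is bounded for $t\le0$, and satisfies $\frac d{dt}J^*=-p\int v^{p-1}v_t^2$. So every limit of $v(\cdot,\cdot+t_j)$ with $t_j\to-\infty$ is stationary. Some ball is not good, so by Lemma \ref{lem:spheres}(b) we can choose $t_j$ so that the limit is nonzero. The limit is a bubble. It is invariant under the Kelvin transform in $B$, so its scale is at most $\lambda$. By dominated convergence, $J^*(v(t))\to J^*(U)$ as $t\to-\infty$.

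(a) Choose $\lambda_j\downarrow\lambda(v)$ and balls $B_{\lambda_j}(x_j)$ that fail to be good at some time $T_j\le0$, and hence at all earlier times. By Lemma \ref{lem:spheres}(b) there are $t_j\le T_j-j$ with $\lambda_j^a\sup_{B_{\lambda_j}(x_j)}v(t_j)\ge c_0$. A subsequence of $v(\cdot+x_j,\cdot+t_j)$ converges to some $\bar v\ne0$. Lemma \ref{lem:spheres}(c) forces $\bar v\equiv\bar v^B$ for $B=B_{\lambda(v)}(0)$. Now apply the first paragraph to $\bar v$.

(b) The ball $B=B_\ep(\xi)$ is good. If $v\not\equiv v^B$, a larger concentric ball is good at all large times, by Lemma \ref{lem:spheres}(c) and (a). It is then good for $U_{\xi,\ep}$, which is false. So $v\equiv v^B$. By dominated convergence, the monotone function $J^*(v(t))$ tends to $J^*(U)$ at both ends. Hence $v$ is stationary.
\end{proof}

\section{Variational theory for the total $Q$-curvature}

\subsection{The second variation at the round sphere}
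Let $h$ be a symmetric two-tensor of class $W^{2,2}$ on the unit sphere $(S^n,g)$, and let $T$ be its transverse-traceless (TT) part. With $\cL=\nabla^*\nabla+2$, put
\[
q_R(h)=\int\langle T,\cL T\rangle,\qquad q_W(h)=\int|\cL T|^2+(n-2)q_R(h),
\]
\[
q=q_W+\kappa q_R,\qquad \kappa=\frac{(n-2)(n-4)(n^2+2n-4)}{8(n-1)} .
\]
The linearized Weyl tensor satisfies $\int|DW[h]|^2=\frac{n-3}{n-2}q_W(h)$; see \cite[Section 3.3]{GLW}.

The round metric is a critical point of
\[
\cS_R=\int\big(R-(n-1)(n-2)\big)\,dv\quad\text{and}\quad\cS_Q=\int\Big(Q-\frac{n-4}nQ_{S^n}\Big)dv .
\]
On TT tensors their Hessians are $-\frac12q_R$ and $-(n-2)^{-2}q$. The first formula is classical \cite[Chapter 4]{Be}. The second, for which see \cite{LY} and \cite[Section 4.2]{GLW}, follows from the first and from
\[
\int Q=\int\frac{n^2-4}{8n(n-1)^2}R^2-\frac2{(n-2)^2}|\mathrm{Ric}^\circ|^2,\qquad DR[T]=0,\qquad D\mathrm{Ric}^\circ[T]=\tfrac12\cL T .
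\]
For both Hessians, Lie derivatives of $g$ lie in the kernel, and TT tensors are orthogonal to conformal variations. We obtain the following description.
\begin{equation}\label{eq:crit}
\parbox{0.86\textwidth}{The critical values of the two Hessians on the affine space $\{h+fg\}$, where $f$ ranges over functions, are $-\frac12q_R(h)$ and $-(n-2)^{-2}q(h)$.}
\end{equation}

For $k\ge2$, let $\cH_k$ be the space of symmetric trace-free matrices $H_{ij}(x)$ of homogeneous polynomials of degree $k$ with $H_{ij}x_j=0$. We regard them as endomorphisms and move them to $S^n$ by stereographic projection. For $k<a$ they lie in $W^{2,2}(S^n)$, and their cutoffs at large radii converge to them in that space. For $k\le a$ the map $DW$ is injective on $\cH_k$ \cite[Proposition 8]{B07}. In particular $q$ is positive definite on $\cH_k$ for $k<a$.

\begin{proposition}\label{prop:form}
Let $H=\sum_{2\le k<a}H^{(k)}\ne0$ with $H^{(k)}\in\cH_k$. If $n\le24$, or if $H$ has degree at most $3$, then
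\[
\dot q(H):=\frac d{ds}\Big|_{s=0}q(H(e^s\cdot))=\sum_{k,l}(k+l)\,q(H^{(k)},H^{(l)})>0 .
\]
\end{proposition}

\subsection{Two inequalities in one variable}
In the rest of this section $S=\operatorname{sech}t$, $\theta=\tanh t$ and $B_N(\psi)=\int_\R\theta S^N\psi^2\,dt$. Note that
\[
\frac d{ds}\Big|_{s=0}\int_\R S^N\psi(t+s)^2\,dt=NB_N(\psi).
\]

\begin{lemma}\label{lem:1d}
Let $N\le22$, and let $\psi\ne0$ be a linear combination of functions $e^{kt}$ with $k<N/2$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If all $k$ lie in $\{3,5,7,9\}$, or all lie in $\{4,6,8\}$, then $B_N(\psi)>0$.
\item If all $k$ lie in $\{2,4,6,8\}$ and $22\le\Lambda\le48$, then $B_N(\psi')+\Lambda B_N(\psi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix of $NB_N$ is $(k+l)m_N(k+l)$, where
\[
m_N(s)=\int_\R e^{st}S^N\,dt=\frac{2^{N-1}}{\Gamma(N)}\Gamma\Big(\frac{N+s}2\Big)\Gamma\Big(\frac{N-s}2\Big).
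\]
For $N<22$, the ratio $m_N(s)/m_{22}(s)$ is a positive constant times the product of Beta integrals $\mathrm B(\frac{N+s}2,11-\frac N2)\,\mathrm B(\frac{N-s}2,11-\frac N2)$. It therefore has the form $\int y^s\,d\varrho(y)$ with a positive measure $\varrho$. By the Schur product theorem it suffices to treat $N=22$.

We have $m_{22}(s+2)/m_{22}(s)=\frac{22+s}{20-s}$. So for $s=4,6,\dots,18$ the numbers $sm_{22}(s)$ are proportional to
\[
b_s=\tfrac{16}{13},\ 3,\ 8,\ 25,\ 96,\ 476,\ 3264,\ 34884 .
\]
By convexity we need (b) only for $\Lambda=22$ and $\Lambda=48$. The leading principal minors are as follows.
\[
\begin{array}{l|l|l}
\text{matrix}&k,l&\text{minors}\\ \hline
b_{k+l}&3,5,7,9&3,\ 11,\ 363,\ 1304380\\
b_{k+l}&4,6,8&8,\ 143,\ 54208\\
\frac12(kl+22)b_{k+l}&2,4,6,8&16,\ 407,\ 69696,\ 521745345\\
\frac18(kl+48)b_{k+l}&2,4,6,8&8,\ 71,\ 3168,\ 3415104
\end{array}
\]
All of them are positive.
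\end{proof}

\subsection{Proof of Proposition \ref{prop:form}}
The symmetry $x\mapsto-x$ gives $q(\cH_2,\cH_3)=0$, which settles the case of degree at most $3$. Let $n\le24$. Put $t=\log|x|$, $m=n-1$ and $\Sigma=S^{m}$, so that $g=S^2(dt^2+g_\Sigma)$.

\smallskip\noindent\textbf{Step 1: separation of variables.}
An element of $\cH_k$ is $e^{kt}$ times a trace-free symmetric tensor on $\Sigma$. By the branching rule, such tensors decompose without multiplicity into absolutely irreducible $O(n)$-modules, of highest weights $(\ell,2)$, $(\ell,1)$ and $(\ell,0)$ with $\ell\ge2$. These consist respectively of
\begin{enumerate}[label=(\Roman*)]
\item TT tensors;
\item Lie derivatives of $g_\Sigma$ along divergence-free fields;
\item trace-free Hessians of spherical harmonics of degree $\ell$.
\end{enumerate}
Since $\dot q$ is $O(n)$-invariant, we may assume that $H=\psi(t)\tau$, with $\tau$ in one module. The exponents $k$ in $\psi$ then have the same parity and are at most $9$.

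In Steps 2--4 we assume that $k=2$ does not occur, and show that $\dot q_W\ge0$ and $\dot q_R>0$.

\smallskip\noindent\textbf{Step 2: the Weyl part.}
By conformal invariance, $q_W$ is a positive multiple of $\int_\Sigma\int_\R S^{n-4}|DW[H]|^2$, computed on the cylinder. Each component of $DW[H]$ is a combination of the exponentials occurring in $\psi$. Lemma \ref{lem:1d}(a) gives $\dot q_W\ge0$.

\smallskip\noindent\textbf{Step 3: types I and II.}
Normalize $\int_\Sigma|\tau|^2=1$. By $O(n)$-invariance, the critical point in \eqref{eq:crit} is $f=0$. The metric $dt^2+g_\Sigma\exp(sH)$ has a volume form independent of $s$. Its scalar curvature is that of the slice minus $\frac14s^2\psi'^2|\tau|^2$. Hence
\begin{equation}\label{eq:qR}
q_R(H)=\int_\R S^{n-2}(\psi'^2+\Lambda\psi^2)\,dt .
\end{equation}
In type I, $\Lambda>0$ is the eigenvalue of $\nabla^*\nabla+2$ on $\tau$. In type II, $\Lambda=0$ by diffeomorphism invariance. Lemma \ref{lem:1d}(a) gives $\dot q_R>0$.

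\smallskip\noindent\textbf{Step 4: type III.}
Let $\tau$ be the trace-free Hessian of $Y$, where $\int_\Sigma Y^2=1$, $-\Delta Y=\Lambda Y$ and $\Lambda=\ell(\ell+n-2)>m$. If $H^{(k)}\ne0$, the polynomial $\partial_i\partial_jH^{(k)}_{ij}$ is a nonzero multiple of $|x|^{k-2}Y$. So $k\in\{\ell+2,\ell+4,\dots\}$. Modulo multiples of the metric and its Lie derivative along $\frac12(\psi\nabla Y-\psi'Y\partial_t)$, the tensor $H$ on the cylinder equals $2\Phi Y\,dt^2$, where
\[
2\Phi=\psi''-\tfrac\Lambda m\psi\ne0 .
\]

For a metric $S^2(e^{2\alpha}dt^2+e^{2\beta}g_\Sigma)$, the Gauss equation and integration by parts give
\begin{align*}
\frac{\cS_R}{m-1}=\iint S^{m-1}\Big\{&e^{\alpha+(m-2)\beta}\big(m+2\nabla\alpha\cdot\nabla\beta+(m-2)|\nabla\beta|^2\big)\\
&+me^{m\beta-\alpha}(\beta'-\theta)^2-mS^2e^{\alpha+m\beta}\Big\},
\end{align*}
with gradients taken on $\Sigma$. Substitute $(\beta(t)+\Phi)Y$ for $\alpha$ and $\beta(t)Y$ for $\beta$. The quadratic part is
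\[
\int_\R S^{m-1}\Big\{m(\beta'+\theta\beta+\theta\Phi)^2+(\Lambda-m)(m\beta^2+2\Phi\beta)\Big\}dt .
\]
Suppose that
\begin{equation}\label{eq:phi}
\Phi=\Lambda\phi-\zeta',\qquad\zeta=\phi'-(n-2)\theta\phi .
\end{equation}
Then $\beta=\theta\zeta-\frac\Lambda m\phi$ satisfies $\Pi:=\beta'+\theta\beta+\theta\Phi=-\frac{\Lambda-m}m\zeta$. It therefore solves the Euler--Lagrange equation $\Pi'-m\theta\Pi=(\Lambda-m)(\beta+\Phi/m)$. The critical value is
\[
\int S^{m-1}\Phi\big(m\theta\Pi+(\Lambda-m)\beta\big)=-\frac{\Lambda(\Lambda-m)}m\int S^{n-2}\Phi\phi .
\]
By \eqref{eq:crit}, $q_R=c\int S^{n-2}\Phi\phi$ with $c=c(n,\ell)>0$.

To solve \eqref{eq:phi}, put $\phi=\eta/S$ and $\Lambda'=(\ell+1)(\ell+n-3)$. The equation becomes
\[
S\Phi=\mathcal A\eta:=-\eta''+(n-4)\theta\eta'+\Lambda'\eta .
\]
We have
\[
2S^{-1}\mathcal Ae^{jt}=\big(\Lambda'+j(n-4-j)\big)e^{(j+1)t}+\big(\Lambda'-j(n-4+j)\big)e^{(j-1)t}.
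\]
The first coefficient is positive for $0\le j<a$, and the second vanishes at $j=\ell+1$. So there is a solution $\eta$ with exponents in $\{\ell+1,\ell+3,\dots\}\cap[3,a-1)$. All the integrands above then decay exponentially, which justifies the computations.

The map $\phi\mapsto\Phi$ is symmetric for the weight $S^{n-2}$. Integrating by parts, we find
\begin{align*}
c^{-1}\dot q_R&=2\int S^{n-2}\Phi'\phi=2\int S^{n-4}\mathcal A\eta\,\big((n-3)\theta\eta-\eta'\big)\\
&=(n-2)\big(B_{n-4}(\eta')+\Lambda'B_{n-4}(\eta)+(n-3)B_{n-2}(\eta)\big).
\end{align*}
This is positive by Lemma \ref{lem:1d}(a).

\smallskip\noindent\textbf{Step 5: the exponent $2$ occurs.}
The elements of $\cH_2$ are $W_{ikjl}x_kx_l$ with $W$ an algebraic Weyl tensor. They are of type I, with $\Lambda=2n$. If $n\le12$, no other exponent occurs and $\dot q=4q>0$. Let $n\ge13$. The tensor $H$ is TT on $S^n$, and \eqref{eq:qR} gives $\cL H=S^{-2}(-\psi''+(n-2)\theta\psi'+2n\psi)\tau$. Integration by parts yields
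\[
q_W=\int S^{n-4}\big(\psi''^2+(6n-4)\psi'^2+8n(n-2)\psi^2\big)-2n(n-4)\int S^{n-2}\psi^2 .
\]
With $\Lambda_1=2n-4$ and $\Lambda_2=2n(1-\frac{n-4}\kappa)$ we obtain
\[
q=\int S^{n-4}\big[(\psi''^2+\Lambda_1\psi'^2)+4n(\psi'^2+\Lambda_1\psi^2)\big]+\kappa\int S^{n-2}(\psi'^2+\Lambda_2\psi^2).
\]
For $13\le n\le24$ we have $\frac{n-4}\kappa<\frac1{10}$, so $\Lambda_1,\Lambda_2\in[22,48]$. Lemma \ref{lem:1d}(b), applied to $\psi'$ and to $\psi$, gives $\dot q>0$. \qed

\section{Construction of the bubbles}

Choose conformal normal coordinates \cite{LP} depending smoothly on the center $\xi\in M$. Thus $g_\xi=\varphi_\xi^{\frac4{n-4}}g_0$ with $\varphi_\xi(\xi)=1$. In normal coordinates $|x|\le2r_0$ we have $g_\xi=\exp(h)$, with $h_{ij}x_j=0$ and $\operatorname{tr}h=O(|x|^n)$. The Taylor terms $h^{(k)}$ with $2\le k<n$ lie in $\cH_k$. Put
\[
\mathcal Z=\{\xi\in M: h^{(k)}=0\text{ for }2\le k\le a\}.
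\]

The parameters $z=(\xi,\ep)$, with $\ep$ small, carry the metric $\ep^{-2}(d\ep^2+g_0)$. We write $\partial_0=\ep\partial_\ep$ and $\partial_j=\ep\partial_{\xi_j}$, using local orthonormal frames on $M$. We shall use the following form of the interpolation inequality.
\begin{equation}\label{eq:interp}
\parbox{0.86\textwidth}{If a function on a ball of fixed size has bounded derivatives of every order and is $O(\varsigma)$ with $\varsigma\le1$, then its first and second derivatives at the center are $O(\varsigma^{1-\eta})$ for every $\eta>0$.}
\end{equation}

Let $\ell_k=\log\frac1\ep$ if $k=a$, and $\ell_k=1$ otherwise. Define
\[
D(z)=\ep^{n-4}+\sum_{2\le k\le a}|h^{(k)}|^2\ep^{2k}\ell_k,\qquad\uD(\ep)=\min_\xi D(\xi,\ep).
\]

\begin{lemma}\label{lem:D}
We have $D(z')\asymp D(z)$ if $\operatorname{dist}(z,z')\le1$, and $\uD(\ep)\asymp1/\cT(\ep^{-a})$.
\end{lemma}

\begin{proof}
The Taylor term of degree $k-2$ of the Weyl tensor is $DW[h^{(k)}]+O(\sum_{l<k}|h^{(l)}|)$. Since $DW$ is injective, $\sum_{l\le k}|h^{(l)}|\asymp\sum_{l\le k}|\nabla^{l-2}W(\xi)|$ for $k\le a$. So we may replace $|h^{(k)}|$ by $|\nabla^{k-2}W(\xi)|$ in $D$. The first claim now follows from Taylor's formula, and the second from the definition of $\omega$.
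\end{proof}

\subsection{The Green's function}
We call a quantity \emph{universal of weight $j$} if it is an $O(n)$-equivariant polynomial in the $h^{(k)}$, with coefficients independent of the manifold, whose monomials $h^{(k_1)}\cdots h^{(k_r)}$ satisfy $\sum k_i=j$. The spaces $\cH_k$ contain no invariant vector. Hence a universal scalar has no linear terms, and one of weight $j\in[2,n-4]$ vanishes on $\mathcal Z$.

\begin{lemma}\label{lem:green}
Let $r=|x|+|y|$. For every $\eta>0$, the Green's function of $P_{g_\xi}$ satisfies
\[
G_\xi(x,y)=\frac{\gamma_n}{|x-y|^{n-4}}+\sum_{j=2}^{n-4}\Gamma_j(x,y)-b\log|x-y|+A(\xi)+O\Big(\frac{r^{n-3-\eta}}{|x-y|^{n-4}}\Big).
\]
Here $\Gamma_j$ is universal of weight $j$, homogeneous of degree $4-n+j$ in $(x,y)$, and $O(r^j|x-y|^{4-n})$. The scalar $b$ is universal of weight $n-4$. The function $A$ is continuous, and $A>0$ on $\mathcal Z$.
\end{lemma}

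\begin{proof}
The inverse of $P_{g_\xi}$ is a classical pseudodifferential operator of order $-4$. By the parametrix construction \cite{Se}, its kernel is
\[
\sum_{j=0}^{n-4}K_j(x,x-y)-b(x)\log|x-y|
\]
plus a function that is H\"older continuous of every exponent less than $1$. The term $K_j$ is homogeneous of degree $4-n+j$ in its second variable. It is a polynomial in the derivatives of the metric at $x$, with $j$ derivatives in each monomial. The same holds for $b(x)$, with $j=n-4$. We normalize $K_{n-4}$ to have zero spherical mean. All terms depend smoothly on parameters. Taylor expansion in the first variable at $0$ gives the formula.

Let $\xi\in\mathcal Z$. The mean of $G_\xi(0,\cdot)$ over $\{|y|=r\}$ is $\gamma_nr^{4-n}+A(\xi)+o(1)$. Let $G_L$ be the Green's function of the conformal Laplacian of $g_\xi$ with pole $\xi$, normalized by $|y|^{n-2}G_L\to1$. The same construction shows that $|y|^{n-2}G_L-1$ is, up to $o(|y|^{n-4})$, a sum of homogeneous terms of degrees in $(a,n-4]$ with zero spherical means. So $F=\gamma_nG_L^{\frac{n-4}{n-2}}$ has spherical means $\gamma_nr^{4-n}+o(1)$.

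The identity of Hang and Yang \cite[Proposition 2.1]{HY} states that, as distributions,
\[
P_{g_\xi}\big(G_\xi(0,\cdot)-F\big)=\frac{n-4}{(n-2)^2}F\,|\mathrm{Ric}_{\hat g}|_{g_\xi}^2,\qquad \hat g=G_L^{\frac4{n-2}}g_\xi .
\]
If the right side vanished, the asymptotically flat metric $\hat g$ would be Euclidean by volume comparison, and $M$ would be conformally the sphere. Since $G_\xi\ge c$, it follows that $G_\xi(0,\cdot)-F$ has a positive lower bound. Hence $A(\xi)>0$.
\end{proof}

\subsection{Comparison with the sphere}
Identify $\R^n$ with $S^n$ by
\[
X=(X_0,\dots,X_n)=\Big(\frac{|x|^2-1}{|x|^2+1},\frac{2x}{|x|^2+1}\Big).
\]
The measure $\nu=U^{p+1}dx$ is a multiple of the round one. Put $\beta_0=\int X_0^2\,d\nu$. The operator $\cK\phi=U^{-1}I(U^p\phi)$ has kernel $k=c|X-X'|^{4-n}$ with respect to $\nu$, and is compact on every $L^r(\nu)$. It is a multiple of the inverse Paneitz operator of $S^n$, so
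\begin{equation}\label{eq:spec}
\parbox{0.86\textwidth}{$p\cK$ equals $p$ on constants, equals $1$ on the $X_j$, and has eigenvalues in $(0,\frac{n-2}{n+6}]$ on the higher spherical harmonics.}
\end{equation}

Let $\chi$ be a radial cutoff equal to $1$ for $|x|\le r_0$ and supported in $\{|x|<2r_0\}$. On $M$ define
\begin{gather*}
\Up_z=\Big(\frac\ep{\ep^2+d(\xi,\cdot)^2}\Big)^a,\qquad \bar U_z=G(\varphi_\xi^p\chi U_{0,\ep}^p),\qquad\cK_z\phi=\bar U_z^{-1}G(\bar U_z^p\phi),\\
X_z=\chi X(x/\ep)+(1-\chi)(1,0,\dots,0),\qquad Y_z=X_z\bar U_z^p,\qquad \nu_z=\bar U_z^{p+1}dv_{g_0}.
\end{gather*}
Direct integration gives, for $R\ge1$,
\begin{equation}\label{eq:conv}
G\big((\ep+d(\xi,\cdot))\Up_z^p\big)\le C\ep\Up_z,\qquad G\big(\Up_z^p1_{\{d(\xi,\cdot)>R\ep\}}\big)\le CR^{-4}\Up_z .
\end{equation}
It follows that $\bar U_z\asymp\Up_z$, and that $\bar U_z=U_{0,\ep}(1+O(\ep+|x|))$ for $|x|\le r_0$. Also $|\partial^i\bar U_z|\le C_i\Up_z$ and $|\partial^iY_z|\le C_i\Up_z^p$ for all $i$.

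\begin{lemma}\label{lem:transplant}
For each $z$ there is a measurable identification of $M$ with $S^n$, up to null sets, under which $d\nu_z/d\nu-1$ and $X_z-X$ are uniformly $O(\ep^{1/4})$, and $\cK_z-\cK$ has norm $O(\ep^{1/4})$ on $L^r(\nu)$ for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
On $B=\{|x|<\ep^{1/2}\}$ use the map $X(x/\ep)$. The $\nu_z$-measure of $M\setminus B$ is $1+O(\ep^{1/2})$ times the $\nu$-measure of the remaining cap. Identify these two sets by any isomorphism of the normalized measure spaces. This gives the first two claims.

Let $k_z(x,y)=G(x,y)/(\bar U_z(x)\bar U_z(y))$ and $B'=\{|y|<\ep^{3/4}\}$. We claim that $k_z=(1+O(\ep^{1/4}))k$ for $y\in B'$. For $x\in B$ this follows from the leading terms of $G$ and $\bar U_z$. For $x\notin B$ we have, up to factors $1+O(\ep^{1/4})$, that $G(x,y)=G(x,\xi)$ and $\bar U_z(x)=\ep^aG(x,\xi)\int U^p$. So both kernels equal $(U(y/\ep)\int U^p)^{-1}$ up to such a factor. By \eqref{eq:conv}, the integrals of both kernels over $y\notin B'$ are $O(\ep)$. Hence $\sup_x\int|k_z-k|\,d\nu(y)\le C\ep^{1/4}$. The kernels are symmetric, and Schur's test applies.
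\end{proof}

\begin{proposition}\label{prop:V}
For small $\ep$ there are smooth positive functions $V_z$ and vectors $\bc(z)\in\R^{n+1}$, depending smoothly on $z$, such that
\begin{equation}\label{eq:V}
PV_z=V_z^p+\bc\cdot Y_z,\qquad\int_MY_zV_z=0 .
\end{equation}
They satisfy $|\bc|\le C\ep^{1/4}$, $|\partial^iV_z|\le C_i\Up_z$ for all $i$, and
\[
V_z=(1+O(\ep^{1/4}))\bar U_z,\qquad\partial_jV_z=(aX_{z,j}+O(\ep^{1/8}))V_z .
\]
\end{proposition}

\begin{proof}
For $V_z=(1+\phi)\bar U_z$, the system reads
\[
1+\phi=\cK_z\big((1+\phi)^p+\bc\cdot X_z\big),\qquad\int(1+\phi)X_z\,d\nu_z=0 .
\]
On the sphere, $(\phi,\bc)=(0,0)$ solves the corresponding system. The linearization there is
\begin{equation}\label{eq:lin}
(\phi,\bc)\longmapsto\Big(\phi-p\cK\phi-\tfrac1p\bc\cdot X,\ \int X\phi\,d\nu\Big),
\end{equation}
which is invertible on $L^\infty\times\R^{n+1}$ by \eqref{eq:spec}. Lemma \ref{lem:transplant} and the contraction principle give a solution of size $O(\ep^{1/4})$, unique in a fixed neighborhood of zero. In particular $V_z$ does not depend on the frame. The linearization at this solution is uniformly invertible. Differentiating \eqref{eq:V}, in which $z$ enters only through $Y_z$, gives the bounds on $\partial^iV_z$.

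Finally, $\partial_j(\varphi_\xi^p\chi U_{0,\ep}^p)=paY_{z,j}+O((\ep+d(\xi,\cdot))\Up_z^p)$, and Lemma \ref{lem:transplant} gives
\begin{equation}\label{eq:GY}
pG(Y_{z,j})=(X_{z,j}+O(\ep^{1/4}))V_z .
\end{equation}
So $\partial_j\bar U_z=(aX_{z,j}+O(\ep^{1/4}))V_z$ by \eqref{eq:conv}. Apply \eqref{eq:interp} to $V_z-\bar U_z$ at each point of $M$.
\end{proof}

\subsection{Energy estimate}
Put $E(z)=J(V_z)$ and $E_0=\frac2n\int U^{p+1}$. By \eqref{eq:V} and Proposition \ref{prop:V},
\begin{equation}\label{eq:dE}
E=\frac2n\int_MV_z^{p+1},\qquad\partial_jE=\int_M(\bc\cdot Y_z)\,\partial_jV_z=a\beta_0\bc_j+O(\ep^{1/8}|\bc|).
\end{equation}
All derivatives $\partial^iE$ are bounded.

\begin{lemma}\label{lem:exp}
Let $\kappa_0=\frac12(\int U^p)^2$. There are universal scalars $e_j$ of weight $j$ such that
\begin{equation}\label{eq:exp}
E_0-E(z)=\sum_{j=2}^{n-4}e_j\ep^j+\kappa_0\Big(A(\xi)+b\log\frac1\ep\Big)\ep^{n-4}+O(\ep^{n-\frac72}).
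\end{equation}
\end{lemma}

\begin{proof}
Rescale the coordinates by $\ep$, so that $x$ ranges over $\Omega=\{|x|\le r_0/\ep\}$. There write $\ep^aV_z=\varphi_\xi U(1+\psi)$ and $\ep^a\bar U_z=\varphi_\xi U(1+\bar\psi)$. The factors $1+\psi$ and $1+\bar\psi$ lie between positive constants. Let $O_s$ denote a function bounded by $C_\eta\ep^{s-\eta}\jx^{s+\eta}$, or a number bounded by $C_\eta\ep^{s-\eta}$, for every $\eta>0$. Then $\psi$, $\bar\psi$ and $\bc$ are $O_{1/4}$. Put
\[
\cK^\ep\phi(x)=U(x)^{-1}\int_\Omega\ep^{n-4}G_\xi(\ep x,\ep y)U(y)^p\phi(y)\,dy .
\]
Up to errors $O_{n-3}$, which come from the volume element and from the rest of $M$, we have
\begin{gather*}
1+\bar\psi=\cK^\ep1,\qquad1+\psi=\cK^\ep\big((1+\psi)^p+\bc\cdot X(1+\bar\psi)^p\big),\\
\int_\Omega X(1+\bar\psi)^p(1+\psi)\,d\nu=0 .
\end{gather*}

For $0\le s<n$, the operator $\cK$ maps $O(\jx^s)$ into $O(\jx^{\max(s-3,0)})$. By subtracting finitely many terms of the Neumann series, we see that \eqref{eq:lin} is invertible in each class $O(\jx^s)$. Moreover, $\Gamma_j$ contributes to $\cK^\ep$ an operator that maps $O_s$ into $O_{\min(s+j,n-3)}$ on $\Omega$. The constant and logarithmic terms behave like $\Gamma_{n-4}$, and the remainder in Lemma \ref{lem:green} contributes $O_{n-3}$.

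For $s\le n-3$, call an \emph{expansion of order $s$} an expression
\[
\sum_{2\le j<s}\ep^j\psi_j(x)+1_{\{s>n-4\}}\Big(A+b\log\frac1\ep\Big)\ep^{n-4}\psi_*(x)+O_s .
\]
Here $\psi_j$ is universal of weight $j$ with $\ep^j\psi_j=O_j$, and $\psi_*$ depends only on $n$, with $\ep^{n-4}\psi_*=O_{n-4}$. Outside $\Omega$, the explicit terms and all bounded functions are $O_s$. So we may extend $\psi$ by zero and pass freely between $\Omega$ and $\R^n$.

The first equation gives an expansion of $\bar\psi$ of order $n-3$. Write the other two equations with \eqref{eq:lin}, applied to $(\psi,\bc)$, on the left. On the right, each occurrence of $\psi$ or $\bc$ comes with a further factor $O_{1/4}$ or with $\cK^\ep-\cK$. So if $(\psi,\bc)$ has an expansion of order $s$, Taylor's formula gives one of order $\min(s+\frac14,n-3)$ for the right side. Inverting \eqref{eq:lin} gives the same for $(\psi,\bc)$. By induction we reach the order $n-3$.

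Insert this into $E=\frac2n\int_\Omega(1+\psi)^{p+1}d\nu+O_{n-3}$, noting that $\jx^s\in L^1(\nu)$ for $s<n$. It remains to find the coefficient of $A$. We have $\psi_*-p\cK\psi_*=U^{-1}\int U^p$ modulo the $X_j$. Hence $(1-p)\int\psi_*d\nu=(\int U^p)^2$, and $\frac2n(p+1)\int\psi_*d\nu=-\kappa_0$.
\end{proof}

\begin{lemma}\label{lem:quad}
There is $c_1(n)>0$ such that the terms of $\sum e_j\ep^j$ that are quadratic in $(h^{(k)})_{k<a}$ add up to $c_1q(\sum_{k<a}\ep^kh^{(k)})$. If $a\ge2$ is an integer, the part of $b$ that is quadratic in $h^{(a)}$ is positive definite.
\end{lemma}

\begin{proof}
The coefficients are universal, so we may compute them on a model. Let $H\in\bigoplus_{k\le a}\cH_k$. For small $s$, compactify $(\R^n,\exp(s\chi H))$ conformally to a metric on $S^n$, without changing it on $\{|x|\le2r_0\}$. Take $\xi=0$. The construction of $V_z$ and \eqref{eq:exp} apply, since they did not use the sign of $A$. The $s$-derivatives of the Green's function are $O(d^{4-n})$. So those of $E$ are bounded uniformly in $\ep$, and by \eqref{eq:interp} the second $s$-derivative of the remainder in \eqref{eq:exp} is $O(\ep^{n-4})$.

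At $s=0$, uniqueness shows that $\bc=0$ and that $V_z$ corresponds to a bubble $U_{0,\ep'}$. Here $\ep'=\ep(1+o(1))$ is fixed by the constraint and does not depend on $H$. Up to positive constants and a scaling, $J$ is the functional $\cS_Q$ of the conformal metric. Differentiate \eqref{eq:V} in $s$ and test with the derivatives of the bubble in its parameters. These correspond to Lie derivatives of the round metric, so $\partial_s\bc=0$ at $s=0$. Thus $\partial_sV_z$ realizes the critical value in \eqref{eq:crit}, and
\[
-\tfrac12\partial_s^2E\big|_{s=0}=c_1\,q\big((\chi H)(\ep'\cdot)\big).
\]
Polarize, take arguments in $\cH_k$ and $\cH_l$ with $k,l<a$, divide by $\ep^{k+l}$, and let $\ep\to0$. This proves the first claim. For $H\in\cH_a$, the right side is at least
\[
c\ep^{n-4}\int_{|x|<r_0/\ep'}|DW[H]|^2\jx^{8-2n}dx\ge c|H|^2\ep^{n-4}\log\tfrac1\ep .
\]
This proves the second.
\end{proof}

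\begin{proposition}\label{prop:energy}
For small $\ep$,
\[
0<E_0-E(z)\le CD(z),\qquad-\bc_0(z)\ge cD(z),\qquad|\bc(z)|\le C\ep^{-1/16}D(z).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:interp}, we may apply $\partial_0$ to \eqref{eq:exp} with an error $o(\ep^{n-4})$. Put $\eta_k=|h^{(k)}|\ep^k\le C\ep^2$. We have $\eta_k\le(D/\ell_k)^{1/2}$ for $k\le a$, and $\eta_k\le C(\ep D)^{1/2}$ for $k>a$.

There are no linear monomials in $e_j$ or $b$. Monomials with three or more factors, or with a factor $h^{(k)}$ with $k>a$, contribute $o(D)$ to \eqref{eq:exp}. So do the monomials of the $e_j$ with a factor $h^{(a)}$. Hence $|E_0-E|\le CD$, and Lemma \ref{lem:quad} gives
\[
-\partial_0E\ge c_1\dot q\Big(\sum_{k<a}\ep^kh^{(k)}\Big)+c\,\eta_a^2\log\frac1\ep+(n-4)\kappa_0A(\xi)\ep^{n-4}-o(D).
\]
The second term is absent unless $a\ge2$ is an integer.

By Proposition \ref{prop:form}, the first term is at least $c\sum_{k<a}\eta_k^2-o(D)$. This is immediate if $n\le24$. If $M$ is locally conformally flat, these $\eta_k$ vanish. If $n\ge25$ and $\omega\le1$, then $D\ge c\ep^6$, so $\eta_k=o(D^{1/2})$ for $k\ge4$.

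By Lemma \ref{lem:green} and compactness, $A\ge c-C\sum_{k\le a}|h^{(k)}|^2$ on $M$. Also $|h^{(k)}|^2\ep^{n-4}=o(D)$ for $k\le a$. We conclude that $-\partial_0E\ge cD$. Since $E\to E_0$ as $\ep\to0$, this gives $E<E_0$.

By Lemma \ref{lem:D} and \eqref{eq:interp}, $|\partial E|\le C_\eta D^{1-\eta}$. Since $D\ge\ep^{n-4}$, we get $|\partial E|\le C\ep^{-1/16}D$. The claims on $\bc$ follow from \eqref{eq:dE}.
\end{proof}

\section{Setup for the blow-up analysis}

\subsection{Following one bubble}
Given a positive function $v$ and a parameter $z$, write $V=V_z$ and
\begin{gather*}
w=v-V,\qquad N=v^p-V^p-pV^{p-1}w\ge0,\qquad |w|_z=\int_MV^p|w|,\qquad\cN=\int_MVN,\\
\sd(v,z)=|w|_z+\cN+\max_{|x|\le2\ep}\frac{|w|}{V}.
\end{gather*}
If $\int_{B_r}v^p\le C_0r^a$ for all balls, the region $\{d(\xi,\cdot)>R\ep\}$ contributes $O(R^{-a})$ to $|w|_z$ and to $\cN$. Hence these quantities, as well as $\sd$ and $\int Y_zv$, pass to the limit in Lemma \ref{lem:limit} whenever the rescaled parameters converge. In the limit, $V_z$ becomes $U_{\xi,\ep}$.

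Differentiating $\int Y_zV_z=0$, we find
\begin{equation}\label{eq:jac}
\int_M(\partial_jY_{z,i})\,v=-a\beta_0\delta_{ij}+O(\ep^{1/8}+|w|_z).
\end{equation}
The second derivatives of $z\mapsto\int Y_zv$ are $O(1+|w|_z)$. So if $\ep$ and $|w|_z$ are small, there is $z'$ within distance $C|w|_z$ of $z$ with $\int Y_{z'}v=0$. It is locally unique and depends smoothly on $v$.

\begin{definition}
Let $v$ be a global solution. A \emph{$\delta$-track} is a $C^1$ path $z(t)=(\xi(t),\ep(t))$ along which $\int_MY_zv=0$, $\sd(v,z)\le\delta$ and $\ep\le\delta$.
\end{definition}

\subsection{Monotonicity of the scale}

\begin{proposition}\label{prop:mono}
There is $\delta>0$ such that every $\delta$-track on an interval $[t_1,t_2]$ satisfies $|\dot z|\le C(|w|_z+\cN+|\bc|)$ and
\begin{equation}\label{eq:mono}
c\int_{t_1}^{t_2}\big(|w|_z+\cN+D(z)\big)\,dt\le\log\frac{\ep(t_2)}{\ep(t_1)}+C\big(|w|_z(t_1)+|w|_z(t_2)\big).
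\end{equation}
\end{proposition}

\begin{proof}
Put $\cR=|w|_z+\cN+|\bc|$ and $\se=\cR^2+\ep^{1/8}\cR$. By Propositions \ref{prop:V} and \ref{prop:energy},
\begin{equation}\label{eq:err}
\se\le o(1)\big(|w|_z+\cN+D\big)\qquad\text{as }\delta\to0 .
\end{equation}
Write $\dot z=\sum\dot z_j\partial_j$, so that $\dot z_0=\frac d{dt}\log\ep$. By \eqref{eq:v} and \eqref{eq:V},
\begin{equation}\label{eq:w}
w_t+\sum_j\dot z_j\partial_jV=-w+pG(V^{p-1}w)+G(N)-G(\bc\cdot Y_z).
\end{equation}

\smallskip\noindent\textbf{Step 1: the parameters.}
Test \eqref{eq:w} with $Y_{z,j}$. Since $\int Y_zw=0$, we have $\int Y_{z,j}w_t=O(|\dot z||w|_z)$. By \eqref{eq:GY}, the first two terms on the right together contribute $O(\ep^{1/4}|w|_z)$. We obtain first $|\dot z|\le C\cR$, and then
\[
pa\beta_0\,\dot z_j=\int_MX_{z,j}VN-\beta_0\bc_j+O(\se).
\]
Outside $\{|x|\le2\ep\}$ we have $X_{z,0}\ge\frac35$. Inside, $VN\le CV^{p-1}w^2\le C\delta V^p|w|$. Since $N\ge0$ and $-\bc_0\ge cD$, it follows that
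\begin{equation}\label{eq:scale}
\frac d{dt}\log\ep\ge c(\cN+D)-C\delta|w|_z-C\se .
\end{equation}

\smallskip\noindent\textbf{Step 2: the remainder.}
Let $\tau$ be a large constant, chosen before $\delta$. Fix $t$, and put $t_-=\max(t-\tau,t_1)$ and $t_+=\min(t+\tau,t_2)$. On $[t_-,t_+]$ the path has length at most $\Delta=C\int_{t_-}^{t_+}\cR$, and $\Delta\le1$ for small $\delta$. Using the identification of Lemma \ref{lem:transplant} at $z(t)$, put $\phi(s)=w(s)/\bar U_{z(t)}$. Then $\|\phi(s)\|_{L^1(\nu)}\asymp|w|_z(s)$.

The nonlinear term satisfies
\[
|G(N)|_z=\int_MN\,G(V^p)\le C\cN .
\]
By Proposition \ref{prop:V} and \eqref{eq:GY}, equation \eqref{eq:w} becomes
\[
\phi_s=(p\cK-1)\phi+f\quad\text{modulo the }X_j,\qquad\|f\|_{L^1(\nu)}\le C\cN+C(\ep^{1/8}+\Delta)\cR .
\]
The Cauchy--Schwarz inequality gives $\int_{t_-}^{t_+}\|f\|_{L^1}\le C_\tau\int_{t_-}^{t_+}(\cN+\se)$.

Split $\phi$ according to \eqref{eq:spec}. Its component along the $X_j$ at time $t$ is $O(\ep^{1/4}|w|_z)$, because $\int Y_zw=0$. We solve for the constant component backward from $t_+$, and for the higher harmonics forward from $t_-$. On the latter subspace of $L^1(\nu)$, the bounded operator $p\cK-1$ has spectrum in $[-1,-\frac8{n+6}]$, so its exponential decays. Hence there are $\alpha>0$ and $C_1$, independent of $\tau$, such that
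\[
|w|_z(t)\le C_1\sum_\pm e^{-\alpha|t-t_\pm|}|w|_z(t_\pm)+C_\tau\int_{t_-}^{t_+}(\cN+\se).
\]
Choose $\tau$ with $C_1e^{-\alpha\tau}\le\frac14$ and integrate in $t$. This gives
\begin{equation}\label{eq:rem}
\int_{t_1}^{t_2}|w|_z\le C\big(|w|_z(t_1)+|w|_z(t_2)\big)+C\int_{t_1}^{t_2}(\cN+\se).
\end{equation}

Integrate \eqref{eq:scale} and add a small fixed multiple of \eqref{eq:rem}. For small $\delta$, the terms $\delta|w|_z$ and $\se$ are absorbed by \eqref{eq:err}. This proves \eqref{eq:mono}.
\end{proof}

We fix this $\delta$ and speak simply of tracks.

\section{Blow-up analysis}

\subsection{Backward continuation of the smallest bubble}

\begin{lemma}\label{lem:back}
Let $v_k$ be global solutions, $\rho_k\to0$, $0<\gamma_k\le1$ and $\gamma_kT_k\to\infty$. Suppose that $\sM_k\le K\rho_k^{-a}$ on $[0,T_k]$ and that $\sM_k(T_k)\ge\rho_k^{-a}$. Then, along a subsequence, $v_k$ has a track on an interval $[s_k,t_k]\subset[0,T_k]$ such that
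\[
\ep_k(t)\asymp\rho_k,\qquad\gamma_ks_k=O(1),\qquad\gamma_kt_k\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B\subset\cE_K$ be the set of all subsequential limits of \eqref{eq:resc}, over all choices of points $x_k$, frames, and times $t_k\le T_k$ with $\gamma_kt_k\to\infty$. A diagonal argument shows that $\mathcal B$ is closed. It is invariant under translations in space and backward translations in time. It contains a nonzero element, obtained from the maximum points at time $T_k$. Let
\[
\lambda_0=\inf\{\lambda(v):v\in\mathcal B\setminus\{0\}\}>0 .
\]
By Proposition \ref{prop:profile}(a), $\mathcal B$ contains stationary bubbles with scales tending to $\lambda_0$. Hence $U_{0,\lambda_0}\in\mathcal B$. Fix a subsequence and points $(x_k,t_k)$ that produce this limit.

By \eqref{eq:jac}, there are parameters $z_k(t_k)$ satisfying the orthogonality condition, with $\sd\to0$ and $\ep_k(t_k)/\rho_k\to\lambda_0$. Continue them backward as a track. Along it, \eqref{eq:mono} gives $\ep_k\le C\rho_k$, and the bound on $\sM_k$ gives $\ep_k\ge c\rho_k$. So the track continues until it first reaches a time $s_k$ with $s_k=0$ or $\sd=\delta$. We must show that $\gamma_ks_k$ is bounded.

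Suppose that $\gamma_ks_k\to\infty$ along a subsequence. Rescale about $(\xi_k(s_k),s_k)$. We obtain a limit $\bar v\in\mathcal B\setminus\{0\}$ and a Lipschitz limit path $\bar z=(\bar\xi,\bar\ep)$, with $\sd(\bar v(0),\bar z(0))=\delta$. We claim that $\bar v$ is a stationary bubble.

If $t_k-s_k$ stays bounded, the track moves a bounded distance. Then $\bar v$ is a translate of $U_{0,\lambda_0}$.

If $t_k-s_k\to\infty$, Proposition \ref{prop:mono} gives $\int_0^\infty(|\bar w|_{\bar z}+\bar\cN)\,dt<\infty$. Since $\bc(z_k)\to0$, it also shows that $\bar z$ has finite length. Thus $\bar z(t)$ tends to some $(\xi,\ep)$. There are $\tau_j\to\infty$ with $|\bar w|_{\bar z}(\tau_j)\to0$ and $\bar v(\tau_j)\to U_{\xi,\ep}$ almost everywhere. The convergence is bounded on $B_\ep(\xi)$, because $\sd\le\delta$. Apply \eqref{eq:mono} on $[s_k+\tau_j,t_k]$ and let $k\to\infty$. We get
\[
0\le\log\frac{\lambda_0}{\bar\ep(\tau_j)}+C|\bar w|_{\bar z}(\tau_j).
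\]
Hence $\ep\le\lambda_0\le\lambda(\bar v)$, and Proposition \ref{prop:profile}(b) proves the claim.

Now translate and dilate so that $\bar z(0)=(0,1)$. Every bubble is a multiple of $(1-\zeta\cdot X)^{-a}U$ with $|\zeta|<1$. The orthogonality condition reads $\int X(1-\zeta\cdot X)^{-a}d\nu=0$. Taking the product with $\zeta$ and pairing antipodal points gives $\zeta=0$. Thus $\bar v=U$ and $\sd(\bar v(0),\bar z(0))=0$, a contradiction.
\end{proof}

\subsection{Estimates for the maximum}

\begin{proposition}\label{prop:max}
There is $C$ such that every global solution with $\sM(0)\le L$, where $L\ge1$, satisfies
\[
\sM(t)\le CL\quad\text{for }t\ge0,\qquad\sM(t)\le C\quad\text{for }t\ge C\cT(L).
\]
\end{proposition}

\begin{proof}
Suppose that the first bound fails. Then there are global solutions $v_k$ and first times $T_k$ at which $\sM_k(T_k)=k\max(\sM_k(0),1)$. Call this value $\rho_k^{-a}$. By \eqref{eq:lip}, $T_k\to\infty$. Lemma \ref{lem:back} with $\gamma_k=1$ gives bounded times $s_k$ with $\sM_k(s_k)\ge c\rho_k^{-a}\ge ck\sM_k(0)$. This contradicts \eqref{eq:lip}.

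Next we claim that there is $C_2$ such that, if $\sM(0)\ge C_2$, then $\sM$ takes the value $\frac12\sM(0)$ before time $C_2\cT(\sM(0))$. Otherwise there are solutions with $\sM_k(0)=2\rho_k^{-a}\to\infty$ and $\sM_k\ge\rho_k^{-a}$ up to time $T_k=k\cT(\sM_k(0))$. By the first bound and Lemma \ref{lem:D}, we can apply Lemma \ref{lem:back} with $\gamma_k=\uD(\rho_k)$. On the resulting track, $D\ge c\gamma_k$. So \eqref{eq:mono} gives $\gamma_k(t_k-s_k)=O(1)$, a contradiction.

The equation is autonomous, and the sum of $\cT(2^{-j}L)$ over $1\le2^j\le L$ is at most $C\cT(L)$. Iterating the claim, we reach $\sM\le C_2$ within time $C\cT(L)$. The first bound keeps $\sM\le CC_2$ afterwards.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The flow commutes with multiplication by constants, so we assume $\|u\|=1$. Let $v$ and $\sigma$ be as in Lemma \ref{lem:time}. Then $\Theta[u(t)]=\Theta[v(\sigma(t))]$ and $\sigma(t)\ge t$.

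\begin{proof}[Proof of (a) and (b)]
By \eqref{eq:morrey}, $\min v(0)\le C$, so $\sM(0)\le CL$. For $s\le1$, \eqref{eq:lip} and $v(s)\ge e^{-1}v(0)$ give $\Theta[v(s)]\le CL$. For $s\ge1$, \eqref{eq:morrey} and Lemma \ref{lem:time} give
\[
\min_Mv(s)\ge c\int_Mv(s-1)^p\ge\frac c{\sM(s-1)} .
\]
Proposition \ref{prop:max} now yields (a). It also yields $c\le v(s)\le C$ for $s\ge T_1:=C\cT(L)$, which is the first part of (b).

For the energy, note that $\|v(\sigma(t))\|=m(t)^{\frac1{p-1}}$. So $e^{\sigma(t)-t}\|v(\sigma(t))\|$ is constant. For $t\ge T_1+1$, Duhamel's formula between $\sigma(t-1)$ and $\sigma(t)$ gives
\[
\|v(\sigma(t))\|\le e^{\sigma(t-1)-\sigma(t)}\|v(\sigma(t-1))\|+C=e^{-1}\|v(\sigma(t))\|+C .
\]
Thus $\|v(\sigma(t))\|\asymp1$. It follows that $u$, $\mu$ and $\cF[u]$ lie between $c$ and $C$ for $t\ge T_1+1$.
\end{proof}

\begin{proof}[Proof of (c) and of convergence]
We use the \L{}ojasiewicz--Simon inequality \cite{Si,Ch} in the following form. Every smooth positive solution $y_*$ of $Py=y^p$ has a $C^5$-neighborhood on which
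\[
|J(y)-J(y_*)|^{1-\vartheta}\le C\|Py-y^p\|_{L^2}
\]
for some $C$ and $\vartheta\in(0,\frac12]$.

Let $t\ge T_1+1$. Put $y_0=\mu^{\frac1{p-1}}u$, $y_1=G(y_0^p)$ and $y_2=G(y_1^p)$. Then $J(y_0)=\frac2n\cF[u]^{n/4}$. The gradient of $J$ at $y_0$ is $y_0-y_1=-\mu^{\frac1{p-1}}u_t$. All three functions lie between $c$ and $C$, so
\[
\|y_1-y_2\|+\|Py_2-y_2^p\|_{L^2}\le C\|u_t\|,\qquad|J(y_0)-J(y_2)|\le C\|u_t\|^2 .
\]
By elliptic regularity, $y_2$ lies in a fixed compact set of positive functions in $C^5(M)$. Cover the solutions in this set by finitely many of the neighborhoods above. Outside them, $\|Py_2-y_2^p\|_{L^2}\ge c$. Since $\|u_t\|$ and $J(y_0)$ are bounded, we obtain a finite set $\Xi\subset\R$ and $\vartheta\in(0,\frac12]$, depending only on $(M,g_0)$, such that
\[
\operatorname{dist}(J(y_0),\Xi)^{1-\vartheta}\le C\|u_t\| .
\]
By \eqref{eq:diss}, $-\frac d{dt}J(y_0)\asymp\|u_t\|^2$. Therefore
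\[
\int_{T_1+1}^\infty\|u_t\|^{1-\vartheta}dt\le C\int_0^C\operatorname{dist}(s,\Xi)^{-(1-\vartheta^2)}\,ds\le C .
\]
This is (c). In particular $\int^\infty\|u_t\|\,dt<\infty$, so $u$ converges in $W^{2,2}$ to a positive stationary solution. Since $u$ is bounded above and away from zero, \eqref{eq:duh} bounds each $C^k$ norm uniformly in time, by induction on $k$. Hence the convergence is smooth.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $\cF_0=(\frac n2E_0)^{4/n}$. For small $\ep$, choose $z=(\xi,\ep)$ with $D(z)=\uD(\ep)$.

\begin{lemma}\label{lem:local}
There is $\delta_1>0$, independent of $\ep$, such that $\|u-V_z\|\le\delta_1$ implies
\[
-C\uD(\ep)\le\cF[u]-\cF_0\le C\|\nabla\cF[u]\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:jac}, there is $z'$ within distance $C\delta_1$ of $z$ such that $u$ lies in $\mathcal Y=\{\phi:\int Y_{z'}\phi=0\}$. Put $V=V_{z'}$, so that $\|u-V\|\le C\delta_1$. By \eqref{eq:V}, $V$ is a critical point of $\cF$ on $\mathcal Y$. For $\phi\in\mathcal Y$ with $\int V^p\phi=0$, the Hessian is a positive multiple of $\|\phi\|^2-p\int V^{p-1}\phi^2$. For such $\phi$, \eqref{eq:spec} and Lemma \ref{lem:transplant} give
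\[
\Big(\int V^{p-1}\phi^2\Big)^2\le\|\phi\|^2\int V^{p-1}\phi\,G(V^{p-1}\phi)\le\frac1p\Big(\frac{n-2}{n+6}+o(1)\Big)\|\phi\|^2\int V^{p-1}\phi^2 .
\]
So the Hessian on $\mathcal Y$ is uniformly coercive in the directions orthogonal to $V$. The functional $\cF$ is scale invariant, and its Hessian is uniformly continuous near $V$. Hence $0\le\cF[u]-\cF[V]\le C\|\nabla\cF[u]\|^2$ for small $\delta_1$. Finally $\cF[V]=(\frac n2E(z'))^{4/n}$, and we apply Proposition \ref{prop:energy} and Lemma \ref{lem:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $u_0=V_z+\beta$, with a small constant $\beta>0$ independent of $\ep$. Put $f=\cF[u(t)]-\cF_0$, so that $f(0)\le C\beta$. As long as $\|u-V_z\|\le\delta_1$, Lemma \ref{lem:local} and \eqref{eq:diss} give
\[
-C\uD\le f\le C\|u_t\|^2,\qquad-f'\ge c\|u_t\|^2 .
\]
While $f>0$ we have $\|u_t\|\le-C(\sqrt f)'$. Afterwards $\int\|u_t\|^2dt\le C\uD$. Therefore
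\[
\|u(t)-V_z\|\le C\sqrt\beta+C\sqrt{t\uD(\ep)} .
\]
Fix $\beta$ small. The solution then stays within $\delta_1$ of $V_z$ up to time $T=c/\uD(\ep)$.

On this interval $\int_{\{|x|\le\ep\}}u^{p+1}\ge c$ and $\int_Mu^{p+1}\le C$. So $\max u\ge c\ep^{-a}$ and $\min u\le C$. On the other hand, $\Theta[u_0]\le C\beta^{-1}\ep^{-a}$. Choose $\ep$ so that this bound equals $L$. Lemma \ref{lem:D} gives $T\asymp\cT(L)$, which proves (a).

(b) Fix $r\in(\frac n{n-4},p+1)$. We have $u^p\le(2V_z)^p+(2|u-V_z|)^{p-1}u$. Run the same construction with $\delta_1$ small in terms of $r$. By \eqref{eq:HLS} and \eqref{eq:conv},
\[
\frac d{dt}\|u\|_{L^r}\le-\frac12\|u\|_{L^r}+C\|\Up_z\|_{L^r}\le-\frac12\|u\|_{L^r}+C\ep^{\frac nr-a}\qquad\text{on }[0,T].
\]
Since $T\ge c/\ep$, we get $\min u(T)\le C\ep^{\frac nr-a}$. Hence $\Theta[u(T)]\ge c_rL^{\frac n{ra}}$. The exponent tends to $2$ as $r\downarrow\frac n{n-4}$.

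Finally, let $n\ge25$. Wei and Zhao \cite[Theorem 1.1]{WZ} construct a smooth metric on $S^n$ that is not conformally flat, together with positive solutions of $Pu_k=\frac{n-4}2u_k^p$ such that $\cF[u_k]$ is bounded and $\max u_k\to\infty$. Their metric is conformal to $\exp(h)$ on $\R^n$, where $h$ is supported in the unit ball and may be taken arbitrarily small in $C^4$ \cite[Section 2]{WZ}. So its conformal class satisfies \eqref{eq:pos}. The $u_k$ are stationary solutions of \eqref{eq:flow} of bounded volume, and thus $\Theta[u_k]\to\infty$. No waiting time can give a universal bound.
\end{proof}

\end{document}
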